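# Polygon aggregation in near-quadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given polygons with $n$ vertices and a weight $\alpha$, polygon aggregation asks for a covering set that minimizes area plus $\alpha$ times perimeter. The best known exact algorithm takes $\tilde O(n^4)$ time. We give a deterministic exact algorithm that takes $n^2L^{O(1)}$ time on $L$-bit input. We also prove that the optimum undergoes only $O(n)$ combinatorial changes as $\alpha$ varies, which is tight and improves $O(n^2)$. Finally, we compute the whole parametric family to precision $\varepsilon$ in $n^2(L+\log\frac1\varepsilon)^{O(1)}$ time, where the previous dependence on $n$ was $\tilde O(n^6)$.

## 1. Introduction

Let $B$ be a union of interior-disjoint polygons with $n$ vertices in total. The *unrestricted polygon aggregation problem* asks for a closed set $S\supseteq B$, with piecewise differentiable boundary, that minimizes
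$$g_\alpha(S)=|S|+\alpha P(S).$$
Here $|S|$ is the area and $P(S)$ the perimeter. We represent $\partial B$ as a plane graph with $O(n)$ vertices and edges.

### Previous results

Rottmann et al. [3] introduced this objective and minimized it over unions of cells of a given subdivision. Blank et al. [1] solved the unrestricted problem. To my knowledge, their bounds are the best known:

- For fixed $\alpha$, an optimum can be found in $O(n^4\log^3n/(\log\log n)^2)$ time.
- $O(n^2)$ combinatorial solutions suffice for all $\alpha$.
- A $(1+\varepsilon)$-approximate family for all $\alpha$ can be found in $\tilde O(n^6)$ time, with a factor logarithmic in $1/\varepsilon$ and in the spread of the input. With an oracle for intersecting cost functions, an exact family takes $\tilde O(n^6)$ time.

For perimeter alone ($\alpha=\infty$), Abrahamsen et al. [4] give a near-linear algorithm with a logarithmic dependence on the ratio of object sizes.

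We use the following results from [1, Section 4 and Appendix C], for $0<\alpha<\infty$.

- **(F1)** Optimal solutions exist. The boundary of each consists of pieces of edges and of *free arcs*. A free arc has radius $\alpha$ and central angle at most $\pi$, and bends into the solution. Its relative interior avoids $B$ and the other free arcs. Each endpoint is a vertex or a point of tangency with an edge.
- **(F2)** Some optimal solution is *regular*: no free arc joins the interiors of two parallel edges.
- **(F3)** Every optimum for $\alpha$ is contained in every optimum for $\alpha'>\alpha$.

We orient boundaries with the set on the right, so free arcs run counterclockwise about their centres. The *type* of a free arc is the ordered pair of vertices or open edges containing its endpoints. A regular optimum is determined by $\alpha$ and its set of types (Section 7).

### New results

As in [1], we use a real RAM that evaluates lengths and areas exactly. In Theorems 1 and 3 the coordinates are $L$-bit integers, with $L\ge\log_2 n$.

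**Theorem 1.** If $\alpha$ is a ratio of positive $L$-bit integers, an exact optimum can be computed deterministically in $n^2L^{O(1)}$ time.

**Theorem 2.** Choose any regular optimum $S_\alpha$ for each $\alpha\in(0,\infty)$. As $\alpha$ increases, its set of types undergoes $O(n)$ insertions and deletions in total. Hence $O(n)$ combinatorial solutions suffice. Some inputs require $\Omega(n)$.

**Theorem 3.** For $0<\varepsilon<1$, one can compute in $n^2(L+\log\frac1\varepsilon)^{O(1)}$ time a list of $O(n)$ intervals, each with a set of types that is exactly optimal throughout it. The intervals cover $[\varepsilon,1/\varepsilon]$ except for $O(n)$ gaps of length at most $\varepsilon$. For every uncovered $\alpha\in[0,\infty]$, either $B$ or the solution at an interval endpoint is a $(1+\varepsilon)$-approximation.

For polynomially bounded input and precision, both running times are $\tilde O(n^2)$. The power of $L$ is large: our unoptimized analysis gives $L^{31}$ in Theorem 1. The fixed-$\alpha$ bound of [1] does not depend on $L$, and we do not improve it as a strongly polynomial bound.

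### Method

Blank et al. compute a minimum cut in the arrangement of all $O(n^2)$ candidate arcs. We use only $nL^{O(1)}$ circles and approximate each candidate from outside by a two-arc path, its *tent*. A maximum flow assigns each tent a reduced cost.

For the arcs of an optimum, the total reduced cost is at most a constant times the total approximation error. For most candidates, however, the reduced cost greatly exceeds the error. Otherwise two nearly saturated tents would cross, and a shortcut across the crossing would be overloaded. This tells us where to refine.

The cut formulation comes from [3, 5, 1]. Sharathkumar [6] used the fact that nearly tight edges cannot cross for Euclidean matching. Our counting argument adapts the self-intersecting three-edge paths of Pach, Pinchasi, Tardos and Tóth [7]. The repeated refinement is in the spirit of Clarkson [8].

## 2. Sites and candidates

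In Sections 2–6 we scale so that $\alpha=1$, and write $g=g_1$ and $\mathrm{OPT}=\min g$. We solve a slightly more general problem, which Theorem 3 needs.

A *site* is a vertex or an open subsegment of an edge. A *contact* of a site is a unit circle through the vertex, or tangent to the segment on its outer side. Its point on the site is its *foot*. The centres of a site's contacts form a unit circle or a segment. We measure distances between contacts by arclength along this curve.

Fix $m=O(n)$ pairwise disjoint sites, with $m\ge1$. Consider a common contact of two sites $u,v$ that are not parallel segments. Its counterclockwise arc from the foot $p\in u$ to the foot $q\in v$ is a *candidate* if its length $\theta$ is at most $\pi$ and its relative interior avoids $\partial B$. Each ordered pair of sites gives at most two candidates.

The sites are *$L$-separated* if $L\ge\log_2n$ and:

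- segment sites have length at most $2^L$, and candidates have length at least $2^{-L}$;
- on each site, distinct positions among the candidates' contacts and the segment's ends are at least $2^{-L}$ apart.

**Proposition 4.** Suppose we are given $m$ $L$-separated sites and a set $F_0$ of $O(n)$ free arcs of some regular optimum $S^*$. Suppose that no arc of $F_0$ has an endpoint in a segment site, and that all other free arcs of $S^*$ are candidates. Then an optimum can be computed in $mnL^{O(1)}$ time.

Theorem 1 follows by taking all vertices and open edges as sites, with $F_0=\emptyset$. The centres and endpoints of candidates have algebraic coordinates of bounded degree and height $2^{O(L)}$. Standard root bounds therefore give $O(L)$-separation. Proposition 4 also applies to arbitrary real input, with $L$ defined by separation.

All candidates can be listed in $O(mn\log n)$ time. The counterclockwise half-circles starting at the feet of a fixed site are disjoint away from that site. In the coordinates (contact, arclength), each edge becomes $O(1)$ function graphs, and these graphs do not cross. Their lower envelope gives the first point of $\partial B$ on every half-circle.

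The *depth* of a foot on a segment site is its distance to the nearer end of the site. A vertex has depth zero. A candidate is *deep* if one of its feet has depth greater than $1000\theta$.

**Lemma 5.** There are $O(mL)$ deep candidates.

*Proof.* Let the deeper foot have depth in $[\lambda,2\lambda)$, where $\lambda$ is one of $O(L)$ powers of two. Then $\theta<\lambda/500$. The other foot has depth less than $2\lambda$, so it lies in one of $O(1)$ pieces of its site, each of length at most $\lambda/500$.

Fix $\lambda$ and such a piece $I$. Take a disk of radius $\lambda/2$ centred in $I$. The site of each deeper foot crosses this disk in a chord passing within $\lambda/250$ of the centre. Distinct sites give disjoint chords.

The union of $I$ and the candidates, with their deeper feet removed, is connected and avoids all the chords. So the chords bound one common cell and cut off disjoint caps. Each cap subtends more than $2\pi/3$, so there are at most two chords. ∎

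## 3. Tents

Fix a sufficiently small constant $\eta>0$. In geometric estimates, $O(\cdot)$, $\Omega(\cdot)$ and $\asymp$ hide absolute constants, and $o(1)$ tends to zero uniformly with $\eta$. Counting and time bounds may depend on $\eta$.

### Polar charts

For a directed curve $\gamma$ of length $|\gamma|$, put
$$J(\gamma)=|\gamma|+\tfrac12\int_\gamma (Y\,dX-X\,dY).$$
Then $J(\partial S)=g(S)$. The difference in $J$ between two curves with the same endpoints is invariant under rigid motions.

The *chart* of a unit circle puts its centre at the origin and writes points as $(1-y)\mathbf n(\varphi)$, where $\mathbf n(\varphi)=(\sin\varphi,-\cos\varphi)$. We call $y$ the *height*, and "above" means greater height. For a graph $y(\varphi)$ with $y,y'$ small, $J=\int(\frac12+\Psi)\,d\varphi$, where
$$\Psi=\sqrt{(1-y)^2+y'^2}-\tfrac12(1-y)^2-\tfrac12=\tfrac12(y'^2-y^2)+O\big((|y|+|y'|)y'^2\big).\tag{1}$$
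A unit circle with centre $w$ near the origin satisfies $1-y=w\cdot\mathbf n+\sqrt{1-(w\times\mathbf n)^2}$. Hence
$$y=-w\cdot\mathbf n+O(|w|^2),\qquad y'=-w\cdot\mathbf n'+O(|w|^2),\qquad y''+y=O(|w|^2).\tag{2}$$

For a candidate $f$ from $u$ to $v$, use the chart in which $f$ is $y=0$, $0\le\varphi\le\theta$. Describe another contact at $u$ by its *shift* $t$: its signed distance from the contact of $f$, positive when the centre moves opposite to the initial direction of $f$. Its centre is $(-t,0)$ for a segment and $(-\sin t,\cos t-1)$ for a vertex. Since $|\mathbf n-w|^2-1=(2+O(|w|))y$, its height satisfies
$$(2+O(|t|))\,y(\varphi)=\begin{cases}2t\sin\varphi+t^2&\text{(segment)},\\ 2\sin t\sin\varphi+2(1-\cos t)(1-\cos\varphi)&\text{(vertex)}.\end{cases}\tag{3}$$
Reflecting the plane and reversing all curves exchanges starts and ends. This defines shifts at $v$, for which (3) holds with $\theta-\varphi$ in place of $\varphi$.

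Put $\chi_u=1$ if $u$ is a segment and $\chi_u=0$ otherwise. Define
$$H(t)=t(\sin\theta+t\theta).$$

### Landmarks

The algorithm maintains a growing set of *landmarks* on each site. Initially these are the ends of all segment sites, both contacts of every deep candidate, and one candidate contact at each vertex site that has one. Later landmarks will be contacts of candidates.

Let $\rho(s)$ be $\eta$ times the distance from a contact $s$ to the nearest landmark of its site. For a candidate $f$, let $a=a(f)$ and $b=b(f)$ be the values of $\rho$ at its start and end. The initial landmarks ensure
$$a,b=o(1),\qquad \chi_ua,\ \chi_vb\le1000\eta\theta.\tag{4}$$
Call $f$ *exact* if $ab=0$, and then put $e(f)=0$. Otherwise put
$$e(f)=\max(a,b)\,H(\min(a,b))+\chi_ua^3+\chi_vb^3.$$
Adding landmarks never increases $e(f)$. For inexact $f$ we have $\eta^32^{-4L}\le e(f)=O(1)$.

Let $\Xi$ consist of $0$ and the numbers $\pm(1+\eta^3)^j$ with absolute value in $[\eta2^{-3L},2^{L+3}]$. A *guide* is a contact whose signed distance from some landmark belongs to $\Xi$. A *lift* of a guide is its translate by some $\zeta\in\Xi$ in the direction from its foot to its centre. Each landmark generates $O(L^2)$ circles.

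Let $\mathcal A$ be the arrangement of all guides, their lifts, the edges of $B$, and $F_0$. It contains every exact candidate.

### The tent of a candidate

Let $f$ be inexact with $a\ge b$; the case $a<b$ is symmetric. Choose a guide at $u$ with shift in $[a,2a]$, and a guide at $v$ with shift in $[0,\eta b]$. They exist because nearby guides are spaced at most $2\eta^2a$ and $2\eta^2b$ apart, respectively. Let their heights be $y_1,y_2$.

- The *base* of $f$ runs from the first guide's foot along $u$ to $p$, then along $f$, then along $v$ to the second guide's foot.
- The *tent* is the graph of $\min(y_1,y_2)$ over the angular range of the base.
- The *core* is the part of the tent over $[10\chi_ua,\ \theta-10\chi_vb]$.

For an exact candidate or an arc of $F_0$, the base and tent are the arc itself.

**Lemma 6.** The tent has the same endpoints as the base and lies on or above it. Moreover,
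$$J(\text{tent})-J(\text{base})\le O(e(f)).$$

*Proof.* We first show that $y_1$ is on or above the base. Along $u$ this follows from tangency. On $[0,\pi]$ it follows from (3), because the base has nonpositive height.

If the base extends beyond $\pi$, then $v$ is a segment and $\theta>\pi/2$. The first guide's centre then satisfies $w\cdot\mathbf n(\theta)\le0$, so its disk stays on the outer side of the line of $v$. The same arguments apply to $y_2$. This proves the first assertion.

By (2)–(4), we have $y_1(0)\ge0$, $y_2(0)=O(H(\eta b))$, and $y_1'-y_2'\ge a/2$ for $|\varphi|\le1/2$. Put $h=H(b)+\chi_ua^2$. The tent therefore switches from $y_1$ to $y_2$ after angular length $O(h/a)$, at height $O(h)$. It never switches back, because $y_1-y_2$ has only two zeros, both simple, and is nonnegative at the right endpoint.

By (1), the first piece contributes $O(a^2\cdot h/a)=O(ah)$ to $\int\Psi$. On the second piece, (1) and (2) give $\Psi=\frac12(y_2y_2')'+O(b^3)$. That piece contributes $O(bh+\chi_vb^3+b^3\theta)$. The base contributes $O(\chi_ua^3+\chi_vb^3)$. All these terms are $O(e(f))$. ∎

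In particular, the core lies in the closed disk of $f$ and outside the open disks of both guides. In any nearby chart, it therefore lies between the circle of $f$ and each of its guides.

## 4. Reduced costs

Build a planar network on the faces of $\mathcal A$. Faces in $B$ are sources, and the unbounded face is a sink. Every other face $F$ has an arc of capacity $|F|$ to its own sink. Flow may cross each arrangement edge in either direction, with capacity equal to its length, except that no flow may enter a source.

A cut corresponds to a bounded union of faces $S\supseteq B$ and has capacity $g(S)-|B|$. Borradaile et al. [2] compute a maximum flow in an $N$-node directed planar network with multiple sources and sinks in $O(N\log^3N)$ time. Fix such a flow.

Let $\Phi(\gamma)$ be the net flow across a directed arrangement edge $\gamma$ from right to left. Its *reduced cost* is
$$r(\gamma)=|\gamma|-\Phi(\gamma)\ge0.$$
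Extend $r$ additively to paths, and proportionally to parts of edges. Write $r(f)$ for the reduced cost of the core of $f$, with $r(f)=0$ if $f$ is exact.

Every bounded face satisfies $|F|+\Phi(\partial F)\ge0$. Summed over the faces in $B$, these quantities give $|B|$ plus the flow value, which is at least $\mathrm{OPT}$. This has two consequences.

First, suppose that arrangement paths $Z,Q$ have the same endpoints and $Z$ lies above $Q$. Summing over the faces between them gives
$$r(Q)\ge r(Z)+J(Q)-J(Z)\ge J(Q)-J(Z).\tag{5}$$

Second, suppose that a multiset $\Gamma$ of directed arrangement edges forms closed curves whose total clockwise winding number is at least $\mathbf 1_B$ everywhere. Summing over faces, weighted by winding number, gives
$$r(\Gamma)\le J(\Gamma)-\mathrm{OPT}.\tag{6}$$

Let $F^*$ be the set of free arcs of $S^*$ outside $F_0$, and put $E=\sum_{f\in F^*}e(f)$.

**Lemma 7.** $\sum_{f\in F^*}r(f)=O(E)$.

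*Proof.* Let $\Delta_f$ be the region between the base and tent of $f$. In $\partial S^*$, add each tent and subtract each base. The winding number becomes $\mathbf 1_{S^*}+\sum_f\mathbf 1_{\Delta_f}$.

Consider a maximal piece $[q,p]$ of $\partial S^*$ on an edge, possibly a single point. It becomes a segment from $\hat q$ to $\hat p$, where the hats denote the new feet. If reversed segments count with negative length, Lemma 6 shows that the new curves have $J$-value at most $\mathrm{OPT}+O(E)$. We now remove the reversed segments.

Extend $\rho$ by zero to the parts of the edge outside segment sites. It is then $\eta$-Lipschitz along the edge. If $\hat p<\hat q$, then
$$0\le p-q<2\rho(p)+2\rho(q).$$
Thus $\rho(p)$ and $\rho(q)$ are positive and have ratio $1+o(1)$. In particular, a candidate $f$ ends at $q$ and a candidate $f'$ starts at $p$.

The interval $[\hat p,\hat q]$ lies within $3\rho(p)$ of $p$ and within $3\rho(q)$ of $q$. By (4), the adjoining ends of the two tents are graphs over this interval, and they avoid the cores. Keep their upper envelope. Delete their lower envelope and the reversed segment.

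This subtracts one from the winding number on the region $R$ between the edge and the lower envelope. It does not increase $J$, because the lower envelope is at least as long as the segment. The part of $R$ beyond $q$ lies in $\Delta_f$, and the part before $p$ lies in $\Delta_{f'}$. Since $q\le p$, these parts cover $R$. Different repairs use different ends of tents, so the winding number remains at least $\mathbf 1_{S^*}$.

The resulting curves lie in $\mathcal A$ and contain all the cores, counted with multiplicity. Apply (6). ∎

## 5. Few separated candidates have small reduced cost

Let $K$ be a sufficiently large constant multiple of $L$, with $K\ge\eta^{-2}$.

Partition the inexact candidates into $O(L^6)$ *classes*. Within a class, $\chi_u$ and $\chi_v$ are fixed. Each of $a,b,\theta,e$, and the depth of each segment foot, varies by a factor of at most two.

**Lemma 8.** Let $\mathcal F$ be a subset of one class such that:

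1. $r(f)<Ke(f)$ for all $f\in\mathcal F$;
2. no two members have the same ordered pair of sites;
3. if distinct $f,f'\in\mathcal F$ start at the same site, their start contacts are at least $Ka(f)$ apart; if they end at the same site, their end contacts are at least $Kb(f)$ apart.

Then $|\mathcal F|=O(mL^2)$.

*Proof.*

**Step 1: choosing three arcs.** Partition the candidates' contacts into $O(mL)$ intervals, called cells. On a vertex site, a cell has length at most $\eta$. On a segment site, its length is at most $\eta$ times the depth of each of its feet.

Treat starts and ends separately. In each cell, mark the two extreme members of $\mathcal F$. For each other member, let $d$ be its distance to the nearer extreme. Group these members by that extreme and by $\lfloor\log_{1+\eta}d\rfloor$.

In each group, fix the centre $z$ of one member. Mark the member whose other endpoint reaches farthest from the common site, measured by polar angle about $z$.

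Only $O(mL^2)$ members are marked. Suppose that some $f$, from $p\in u$ to $q\in v$, is unmarked. We derive a contradiction.

Let $d_u,d_v$ be its two values of $d$. By reflection, assume $d_u\ge d_v$, and work in the chart of $f$. Let $f_2$ be the farthest-reaching member of its group at $v$. Denote the shift of $f_2$ by $\pm\beta$, with $\beta>0$, and the height of its circle at $\varphi=0$ by $h$.

Put $\sigma=1$ if $h\ge0$ and $\sigma=-1$ otherwise. Let $f_1$ be the extreme member of the cell of $f$ at $u$ whose shift has sign $\sigma$. Write that shift as $\sigma\kappa$. Since $\kappa\ge d_u$, $\beta\le\eta d_v$, and $f$ is not deep,
$$\kappa\ge Ka,\qquad Kb\le\beta\le\eta\kappa,\qquad \kappa=o(1),\qquad \chi_u\kappa+\chi_v\beta=o(\theta).\tag{7}$$

The arc $f_2$ meets the half-line from $z$ through $p$. This half-line makes an angle $o(1)$ with the radial direction at $p$. Hence
$$f_2\text{ starts at a polar angle at most }o(|h|).\tag{8}$$

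**Step 2: $|h|\asymp H(\beta)$.** Apply (3) at angular distance $\theta$ from $v$. If $\theta\le\pi/2$, its first term dominates and the claim follows. If $\theta>\pi/2$ and the shift is positive, its two terms are nonnegative and have orders $\beta\sin\theta$ and $\beta^2$.

It remains to consider a negative shift with $\theta>\pi/2$. The arc $f_2$ cannot extend back beyond the point of its circle antipodal to its end. That point has polar angle $\theta-\pi+(j+o(1))\beta$, where $j=2$ if $v$ is a vertex and $j=1$ if $v$ is a segment.

Since $h=O(\beta)$, (8) gives $\sin\theta\ge(j-o(1))\beta$. In either case, the second term of (3) is then at most $\frac12+o(1)$ times the absolute value of the first. Thus $|h|\asymp\beta\sin\theta\asymp H(\beta)$.

**Step 3: if $u$ is a segment and $|h|\le10\kappa^2$, then $h>0$ and $f_2$ starts before $-2\kappa$.** For $|\varphi|\le20\kappa$, the segment $u$ has height $-\varphi^2/2+o(\kappa^2)$. The circle of $f_2$ has height $h+o(\kappa^2)$.

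Suppose that $f_2$ starts at $\varphi_2\ge-2\kappa$. Its start site is a different segment $u'$, with height $h-(\varphi-\varphi_2)^2/2+o(\kappa^2)$. Both segments span $|\varphi|\le20\kappa$, because both feet have depth at least $\kappa/(2\eta)$. They are disjoint, so one is lower throughout this range.

At $\varphi=20\kappa$, both $f$ and $f_2$ are above both segments. The arc starting on the lower segment must therefore meet the upper one. This is impossible for a candidate.

So $f_2$ spans $[-2\kappa,20\kappa]$. It is above $u$ at the right end and cannot meet $u$, which gives $h>0$.

**Step 4: the cores cross.** Define $\varphi^*$ and $\tau$ by
$$\sigma\kappa\varphi^*+\tfrac12\chi_u\kappa^2=h,\qquad \tau=\frac{|h|+\chi_u\kappa^2}{10\kappa}.$$
Then $|\varphi^*|\le10\tau$. Also $\tau=o(\theta)$, by (7) and $h=O(\beta\theta)$.

We claim that the cores of $f_1$ and $f_2$ both span $W=[\varphi^*-\tau,\varphi^*+\tau]$. Both extend beyond $\theta/4$, so only the left end needs checking. Each core starts within $O(\chi_ua)=o(\chi_u\kappa)$ of the start of its candidate.

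- If $u$ is a vertex, $W$ starts at $0.9|h|/\kappa$. The cores start at $0$ and at an angle at most $o(|h|)$.
- If $u$ is a segment and $|h|>10\kappa^2$, then $W$ starts after $0.8|h|/\kappa>8\kappa$. Both cores start by $(1+o(1))\kappa+o(|h|)$.
- In the case of Step 3, $\sigma=1$ and $W$ starts after $-0.6\kappa$. Both cores start by $-(1-o(1))\kappa$.

The core of $f_1$ lies between two contacts at $u$ whose shifts are $(1+o(1))\sigma\kappa$. The core of $f_2$ lies between two contacts at $v$ whose shifts agree up to a factor $1+o(1)$. By (3) and Step 2, the latter contacts have height $(1+o(1))h$ at zero. Their slopes are $O(\beta)$.

Write $x=\varphi-\varphi^*$. On $W$, the two cores therefore have heights
$$h+\sigma\kappa x+o(\kappa\tau)\qquad\text{and}\qquad h+o(\kappa\tau).$$
Their pieces have centres $(-\sigma\kappa,0)+o(\kappa)$ and $o(\kappa)$, respectively. So their slopes are $\sigma\kappa+o(\kappa)$ and $o(\kappa)$.

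**Step 5: a shortcut.** There is a landmark at distance $a/\eta=o(\kappa)$ from the start contact of $f$. Hence some guide at $u$ has shift $\sigma\kappa/2+o(\kappa)$.

Lifting this guide by $\zeta=O(\kappa\tau)$ changes its height on $W$ by $(1+o(1))\zeta$. Since $\kappa\tau=\Omega(\beta^2\theta)=\Omega(2^{-3L})$, the set $\Xi$ approximates every such $\zeta$ within $o(\kappa\tau)$. Thus $\mathcal A$ contains a circle $Z$ with centre $(-\sigma\kappa/2,0)+o(\kappa)$ whose height on $W$ is
$$h+\tfrac12\sigma\kappa x+\tfrac14\kappa\tau+o(\kappa\tau).$$

The upper envelope of the two cores has height $h+\frac12\sigma\kappa x+\frac12\kappa|x|+o(\kappa\tau)$. It meets $Z$ at $x=\pm\tau/2+o(\tau)$ and lies below $Z$ in between. Call this part of the envelope $Q$, and restrict $Z$ to the same endpoints.

In the chart of $Z$, the path $Q$ has slopes $\pm\kappa/2+o(\kappa)$, heights $o(\kappa)$, and angular length $(1+o(1))\tau$. By (1) and (5),
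$$r(f_1)+r(f_2)\ge J(Q)-J(Z)=(1+o(1))\frac{\kappa^2\tau}{8}=\Omega\big(\kappa H(\beta)+\chi_u\kappa^3\big).$$

By (7), $\kappa\ge K\max(a,b)$ and $H(\beta)\ge KH(\min(a,b))$. If $v$ is a segment, then $\beta\le\theta$, so also $H(\beta)=\Omega(\beta^2)$. The last display is therefore $\Omega(K^2e(f))$.

But condition 1 and the definition of a class give $r(f_1)+r(f_2)<4Ke(f)$. This is a contradiction for large $K$. ∎

## 6. The algorithm

List the candidates and place the initial landmarks. Then run $O(L)$ *phases*, keeping all landmarks from one phase to the next.

A phase starts with $A$ equal to the set of all candidates. It repeats the following *round* until $A$ is empty.

1. Put $k=\lfloor |A|/(DmL^9)\rfloor$, where $D$ is a sufficiently large constant. On each site, sort the contacts of arcs in $A$ and make every $(k+1)$-st a landmark. On a vertex site, begin the order at an existing landmark.
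2. Construct $\mathcal A$ and a maximum flow.
3. Remove from $A$ every $f$ with $r(f)\ge Ke(f)$. This includes all exact candidates.

Finally, return a minimum cut in $\mathcal A$.

**Lemma 9.** Each round removes at least half of $A$.

*Proof.* After Step 1, at most $k$ contacts of $A$ lie strictly between consecutive landmarks. If $k=0$, all members of $A$ are exact. So assume $k\ge1$.

Consider the survivors in one class, with $a\in[\bar a,2\bar a]$ and $b\in[\bar b,2\bar b]$. Say that two survivors *conflict* if any of the following holds:

- they have the same ordered pair of sites;
- their start contacts are on one site and within $2K\bar a$;
- their end contacts are on one site and within $2K\bar b$.

Each start contact in the class lies in a gap between landmarks of length at least $\bar a$. An interval of length $4K\bar a$ meets $O(K)$ such gaps. The same holds for ends, so each survivor has $O(Kk)$ conflicts.

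A maximal conflict-free subset has size $O(mL^2)$ by Lemma 8. Summing over the classes, there are $O(L^6\cdot mL^2\cdot Kk)=O(mL^9k)$ survivors. This is at most $|A|/2$ for large $D$. ∎

*Proof of Proposition 4.* By Lemma 9, a phase has $O(\log n)$ rounds. Let $E_0$ be the value of $E$ at its start.

By Lemma 7, the members of $F^*$ removed in any one round have total error $O(E_0/K)$ at that time. Their errors never increase afterwards. Every member of $F^*$ is removed during the phase, so at its end
$$E=O(E_0\log n/K)\le E_0/2.$$

Initially $E=O(m^2)$, and every positive error is at least $\eta^32^{-4L}$. After $O(L)$ phases, $E=0$. All free arcs of $S^*$ then lie in $\mathcal A$, so the minimum cut is an optimum.

There are $O(L^2)$ rounds, each adding $O(mL^9)$ landmarks. With Lemma 5, this gives $O(mL^{13})$ circles. The $O(n)$ edges and arcs of $F_0$ do not cross one another, so $\mathcal A$ has size $O(mnL^{26})$.

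A plane sweep constructs $\mathcal A$, and the flow takes $O(mnL^{29})$ time. Prefix sums along the circles give each $r(f)$ in $O(L)$ time. The total is $O(mnL^{31})$. ∎

## 7. All values of $\alpha$

Fix a regular optimum $S_\alpha$ for each $\alpha$. Each type has at most one realization with radius $\alpha$ and central angle at most $\pi$. The realized arcs determine the solution on every component of $\mathbb R^2\setminus B$ that contains one of them.

A component with no free arc is filled exactly when it is bounded. Indeed, an entirely unfilled bounded component has a convex corner, and filling a small triangle there lowers the cost. Thus $\alpha$ and the types determine $S_\alpha$.

**Lemma 10.** If $\alpha<\alpha'$, every point of a free arc of $S_\alpha$ that is not a vertex of $B$ lies in the interior of $S_{\alpha'}$.

*Proof.* Otherwise, by (F3), such a point $x$ lies on both boundaries. By (F1), the complement of $S_{\alpha'}$ contains, near $x$, an open disk of radius $\alpha'$ tangent at $x$. The curve $\partial S_\alpha$ is $C^1$ at $x$ and locally avoids this disk. It is therefore tangent to the disk, with the disk on its outer side. But then its free arc, which has smaller radius, enters the disk. ∎

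Consequently all free arcs, over all $\alpha$, have disjoint relative interiors. Also, the relative interior of a free arc of $S_{\alpha'}$ avoids $S_\alpha$.

Suppose that a type $(u,v)$ occurs at $\alpha_1<\alpha_3$. Ignoring obstacles, it can be realized at every intermediate radius, and the realizations move strictly outwards (see also [1, Appendix E]):

- For two vertices, the endpoints are fixed.
- For two edges, the arcs are homothetic about the intersection of their lines.
- For a vertex at distance $d$ from the line of an edge, the tangent point is at distance $\sqrt{2\alpha d-d^2}$ from the projection of the vertex.

These arcs sweep out an open *lens*, bounded by the two extreme arcs and by pieces of $u$ and $v$.

**Lemma 11.** The type occurs throughout $[\alpha_1,\alpha_3]$ if and only if its lens contains no vertex. In that case every free arc meeting the lens has this type.

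*Proof.* If the type occurs throughout, the lens is swept by free arcs and avoids $B$.

Conversely, suppose that the lens contains no vertex. No edge crosses its boundary. If $u$ and $v$ are both vertices, the segment joining them lies outside it. So the lens avoids $B$.

A free arc meeting the lens cannot cross its boundary, so it joins $u$ and $v$. In each of the three cases above, its circle must be one of the sweeping circles. Since its angle is at most $\pi$, it is the sweeping arc on that circle.

For $\alpha_1<\alpha<\alpha_3$, Lemma 10 puts the relative interior of one extreme arc inside $S_\alpha$ and that of the other outside. So some free arc of $S_\alpha$ meets the lens. ∎

*Proof of Theorem 2.* Call a maximal interval on which a type occurs a *life* of that type. A life may be a single point. Take any finite set of lives, and choose one free arc from each.

Order the vertices and edges of $B$ arbitrarily, and first consider only types $(u,v)$ with $u<v$. On each open edge, contract a compact subsegment containing all chosen endpoints. Together with the vertices of $B$ and one distant point, this gives $O(n)$ nodes. The chosen arcs form a loopless plane multigraph on them.

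Two parallel arcs come from different lives of one type. By Lemma 11 they enclose a vertex, and the distant node lies outside them. Euler's formula bounds the number of edges of such a multigraph by three times its number of nodes. The same holds for $u>v$. Hence there are $O(n)$ lives.

For the lower bound, take a polygon with square holes of side lengths $1,\dots,k$. The holes are independent subproblems. By scaling and (F3), there is a constant $\alpha_0>0$ such that the hole of side $j$ contains free arcs for $\alpha<j\alpha_0$ and is filled for $\alpha>j\alpha_0$. This gives $k=\Omega(n)$ changes. ∎

*Proof of Theorem 3.* Let $M$ be a sufficiently large integer of order $L+\log\frac1\varepsilon$. We bisect over the odd multiples of $2^{-M}$ in $(0,2^M)$.

A squared distance between parallel edge lines is rational with denominator $2^{O(L)}$. It therefore differs from $4\alpha^2$ at every grid value, so all optima at grid values are regular. We take $S_\alpha$ to be the computed solution wherever one is computed. Solve the two extreme values by Theorem 1.

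Consider an interval $[\alpha_1,\alpha_3]$ whose endpoint solutions are known. Their free arcs and the edges of $B$ form a plane subdivision of size $O(n)$, constructible in $O(n\log n)$ time. Call its faces in $S_{\alpha_3}\setminus S_{\alpha_1}$ *pockets*. A pocket is *trivial* if it is a vertex-free lens.

Every free arc at an intermediate value lies in a pocket. If all pockets are trivial, Lemma 11 shows that the set of types is constant on the interval, and we stop. Otherwise, if the endpoints are adjacent grid values, we report a gap.

In the remaining case, we solve the middle grid value $\alpha_2$ by Proposition 4 and recurse on both halves. The sites are the vertices of $B$ and the open straight sides on the boundaries of nontrivial pockets. The set $F_0$ consists of the arcs at $\alpha_2$ in trivial pockets.

By Lemma 10, a tangent point at $\alpha_2$ differs from all tangent points at $\alpha_1$ and $\alpha_3$. It therefore lies in an open side of its own pocket. So the hypotheses of Proposition 4 hold, and root bounds give $O(M)$-separation.

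We claim that the numbers of sites sum to $O(n)$ over any family of intervals with disjoint interiors. It suffices to count the sides of nontrivial pockets, which are of three kinds.

1. *A free arc.* Its life does not contain the whole interval, since otherwise its pocket would be trivial. So the life has an endpoint in the interval. Theorem 2 gives $O(n)$ such sides in total.
2. *An edge piece ending at a tangent point.* It is adjacent to a side of the first kind.
3. *An entire edge.* It lies on $\partial S_{\alpha_1}$ and, apart from its endpoints, in the interior of $S_{\alpha_3}$. By (F3), this happens for at most one interval.

This proves the claim. Each of the $O(M)$ recursion levels therefore has $O(n)$ intervals and costs $n^2M^{O(1)}$ time. The claim also bounds the number of gaps by $O(n)$, and each gap has length $2^{1-M}\le\varepsilon$. Merging adjacent settled intervals leaves $O(n)$ intervals, some possibly single points.

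It remains to treat uncovered values. Every optimum has perimeter at most $P(B)=2^{O(L)}$ and area at least $|B|\ge\frac12$. If $\alpha$ lies in a gap starting at $\alpha_1$, then
$$g_\alpha(S_{\alpha_1})\le g_\alpha(S_\alpha)+2^{1-M}P(B)\le(1+\varepsilon)g_\alpha(S_\alpha).$$
The same bound applies below the grid, with $S_0=B$.

If $\alpha$ exceeds the largest grid value $\bar\alpha$, optimality at $\bar\alpha$ and the isoperimetric inequality give
$$\frac{g_\alpha(S_{\bar\alpha})}{\alpha}\le\frac{g_{\bar\alpha}(S_{\bar\alpha})}{\bar\alpha}\le P(S_\alpha)+\frac{|S_\alpha|}{\bar\alpha}\le P(S_\alpha)\Big(1+\frac{P(B)}{4\pi\bar\alpha}\Big)\le(1+\varepsilon)\frac{g_\alpha(S_\alpha)}{\alpha}.$$
Letting $\alpha\to\infty$ covers the pure perimeter objective. ∎
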